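\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Innovation and Reciprocity in Strategic Network Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Firms combine ideas into technologies, and a firm that opens up to learn from others also risks being copied. Dasaratha (2023) showed that when firms mix uniformly, the equilibrium learning network is critical and almost all potential technologies go undiscovered. We ask whether any arrangement of meeting opportunities does better. If learning is reciprocal, none does. Interior equilibria with weak ties are critical under every arrangement, and with $n$ firms and $k$ ideas per technology the highest attainable discovery rate has exact order $n^{-k/3}$. An arbitrarily small asymmetry in learning overturns this inefficiency. When $k\ge4$, a suitable arrangement leads profit-maximizing firms to discover a positive share of all technologies, with no subsidies, patents or public innovators, and with no giant component. Asymmetry does not help when $k=2$, and yields a discovery rate of $n^{-o(1)}$ when $k=3$.

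\section{Introduction}

Firms learn from one another through informal contact, and the contacts that bring ideas in also let ideas out. Dasaratha (2023) models this tradeoff and finds that secrecy holds the learning network at the threshold where a giant component is about to form. The share of potential technologies that are discovered then tends to zero. His remedies bring in agents with less to fear from imitation, such as academics or patent holders, or make imitation less costly.

In that model every firm draws its contacts from the same pool. Real firms are arranged in regions, fields and supply chains, and cluster policies try to influence who can meet whom. This raises two questions. Is criticality a consequence of secrecy, or only of uniform mixing? And can any arrangement of firms, all of which lose their profits when copied, support a high rate of innovation?

We answer both questions by keeping the payoffs fixed and allowing an arbitrary matrix of meeting opportunities, which we call a \emph{geography}. A geography is \emph{reciprocal} if the two firms in each pair are equally likely to learn from each other.

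Our first result is that criticality is universal among reciprocal geographies. If each individual link is unlikely, equilibrium is never supercritical, and it is critical when most firms make interior choices. No regularity, connectivity or block structure is assumed.

Our second result measures the inefficiency. In every reciprocal geography, with weak or strong ties, the equilibrium discovery rate is $O(n^{-k/3})$. A uniform geography attains this order. So a planner who can redesign all meeting opportunities, subject to reciprocity, gains at most a constant factor over the best uniform design.

Our third result is that this barrier depends on exact reciprocity. Allow one firm in a pair to be at most $1+\epsilon$ times as likely to learn as the other. For every $\epsilon>0$ and $k\ge4$, some such geography has an equilibrium whose discovery rate is bounded away from zero. Firms are arranged in a line of sectors along which ideas drift. Different links bring a firm different ideas, so links are complements, and for complex technologies the complementarity outweighs the risk of leakage.

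\subsection{Related Literature}

The model, the discovery rate and the spectral definition of criticality are due to Dasaratha (2023). So is the idea of relating openness to the number of links used in a technology, which we adapt in Lemma~\ref{lem:foc}. His link probabilities have the product form $\beta_iq_iq_j$. Within that class, he shows that asymmetric propensities to learn $\beta_i$ leave equilibrium critical. In his baseline model, a positive discovery rate requires a giant component, and the equilibrium discovery rate vanishes at an unspecified speed. He allows ideas to be passed on with any probability $\delta>0$. We take $\delta=1$, and extend the upper bounds to $\delta<1$ in Section~\ref{sec:delta}.

Phase transitions also shape endogenous networks in Blume et al.\ (2013) and Elliott, Golub, and Leduc (2022), where the concern is the spread of failures.

For exogenous link probabilities, the spectral radius locates the percolation threshold in dense graphs (Bollob\'as et al., 2010) and in general finite graphs (Christoph, Morawski, and Wigderson, 2026). We use a weighted exploration similar to that of the latter paper. Our main probabilistic tool is the fluctuation method of Aizenman, Kesten, and Newman (1987), in the martingale form developed by Hutchcroft (2020). We combine it with firms' first-order conditions, which removes the need to know the component structure in advance.

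\section{Model}

\subsection{Basic Setup}

There are $n$ firms. Firm $i$ chooses investment $p_i\in[0,1)$ and \textbf{openness} $q_i\in[0,1]$. It discovers its own idea, also called $i$, with probability $p_i$ at cost $c(p_i)$. The function $c$ is continuously differentiable, strictly increasing and convex, with $c(0)=0$ and $c(p)\to\infty$ as $p\to1$.

A \textbf{geography} is a matrix $(a_{ij})$ with entries in $[0,1]$ and zero diagonal. A link from $j$ to $i$ forms with probability
\[
P_{ij}=a_{ij}q_iq_j,
\]
and then $i$ learns everything $j$ knows. All links and discoveries are independent. Let $K_i$ consist of $i$ and the firms with a directed path to $i$, and let $S_i=|K_i|$. Let $I_i$ be the set of discovered ideas in $K_i\setminus\{i\}$.

\begin{defin}
A geography is \textbf{reciprocal} if $a_{ij}=a_{ji}$ for all $i,j$. It is \textbf{$\epsilon$-reciprocal} if $a_{ij}\le(1+\epsilon)a_{ji}$ for all $i,j$.
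\end{defin}

\subsection{Payoffs}

A \textbf{technology} is a set of $k\ge2$ discovered ideas, and we write $r=k-1$. A firm produces each technology that contains its own idea and whose ideas it knows. It earns $1$ from the technology if no other firm knows all of these ideas, and $0$ otherwise. Any firm that learns from $i$ can copy all of $i$'s technologies, so expected payoffs are
\[
U_i=p_i\,F_i\prod_{j}(1-P_{ji})-c(p_i),\qquad\text{where } F_i=\E\binom{|I_i|}{r}.
\]
We call $F_i\prod_j(1-P_{ji})$ the firm's \textbf{revenue}.

The \textbf{discovery rate} $D$ is the expected number of technologies produced, divided by $\binom nk$. A technology has at most $k$ producers, so
\begin{equation}\label{eq:D}
\frac1k\sum_ip_iF_i\le\binom nk D\le\sum_ip_iF_i .
\end{equation}

\subsection{Interpretation and Discussion}

Uniform mixing is the case $a_{ij}=1$ for $i\neq j$. Other reciprocal geographies include firms on a lattice who meet within a given radius, and cities of unequal size joined by occasional travel. Reciprocity fails when, for example, an applied firm learns more readily from a basic research firm than the reverse. A geography only limits contact: a firm can always isolate itself by choosing $q_i=0$.

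Our upper bounds use a single deviation, in which a firm scales down all of its link probabilities. They therefore also hold when firms choose a separate openness $q_{ij}$ toward each partner and $P_{ij}=a_{ij}q_{ij}q_{ji}$.

\section{Equilibrium}

\subsection{Solution Concept}

Fix $\underline p\in(0,1/2]$. To exclude coordination failures in investment, we use \textbf{equilibrium} to mean a pure-strategy Nash equilibrium with $p_i\ge\underline p$ for all $i$. This is Dasaratha's condition of non-vanishing investment.

Let $\lambda$ be the spectral radius of $P$, and let $\pi=\max_{i,j}P_{ij}$. We let $n\to\infty$ with $k$, $c$ and $\underline p$ fixed. The geography may vary arbitrarily with $n$.

\begin{defin}
A sequence of equilibria is \textbf{critical} if $\lambda\to1$. It has \textbf{weak ties} if $\pi\to0$, and is \textbf{interior} if $q_i<1$ for all but $o(n)$ firms.
\end{defin}

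\subsection{Main Result}

\begin{thrm}\label{thm:critical}
In reciprocal geographies, any sequence of equilibria with weak ties satisfies $\limsup_n\lambda\le1$. If the sequence is also interior, then it is critical.
\end{thrm}

Some interiority is needed for the second statement, since a geography may offer too few meetings to reach the threshold. Both conditions hold automatically at symmetric equilibria when all firms occupy equivalent positions and have many potential partners. Call a geography \textbf{transitive} if any firm can be mapped to any other by a permutation preserving $(a_{ij})$.

\begin{proposition}\label{prop:exist}
Consider reciprocal, transitive geographies with $\sum_ja_{ij}\to\infty$. A symmetric equilibrium exists for $n$ large, and any sequence of symmetric equilibria is critical.
\end{proposition}

This covers hypercubes, and tori of any dimension with a meeting radius that grows arbitrarily slowly.

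The proofs start from an exact first-order condition. Let $F_i(s)$ be the value of $F_i$ when $q_i$ is replaced by $sq_i$. For a set $t\subset I_i$ of $r$ ideas, call a link into $i$ \textbf{pivotal} if $i$ would lose some idea in $t$ without it. Let $\tau(t)$ be the number of pivotal links. Each idea accounts for at most one, so $\tau(t)\le r$. Finally, define the firm's \textbf{exposure}
\[
d_i=\sum_j\frac{P_{ji}}{1-P_{ji}},
\]
which under weak ties is close to its expected number of outgoing links.

\begin{lemma}\label{lem:foc}
We have $sF_i'(s)=\E\sum_{t\subset I_i}\tau(t)$, with the expectation taken under openness $sq_i$. At an equilibrium, $d_iF_i\le F_i'(1)$, with equality if $q_i<1$. In particular, $d_i\le r$.
\end{lemma}

\begin{proof}[Proof Intuition for Theorem~\ref{thm:critical}]
At an interior choice, exposure equals the average number of pivotal links. If $\lambda<1$, ideas rarely reach a firm by two routes. The average is then at least about one, which forces $\lambda$ up to one.

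If $\lambda>1$, there is a region in which clusters can grow large and many firms have exposure above one. Each such firm must often join two otherwise separate clusters that are both valuable to it. Under reciprocity, few firms can do so. If both clusters are well represented in the region, other firms would have joined them as well. If one is not, then it hangs off a much larger cluster, and a cluster has room for only a few valuable parts of this kind.
\end{proof}

\subsection{Discovery Rate and Policy Implications}

The next result needs neither weak ties nor interior choices.

\begin{thrm}\label{thm:rate}
There is a constant $C=C(k,\underline p)$ such that:

(i) Every equilibrium in every reciprocal geography has $D\le Cn^{-k/3}$. When $k=2$, this holds in all geographies.

(ii) For $n$ large, some geography with equal off-diagonal entries has an equilibrium with $D\ge n^{-k/3}/C$.
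\end{thrm}

A planner who could dictate actions would obtain order $n^k$ technologies. A planner who can only choose a reciprocal geography obtains order $n^{2k/3}$.

To see where the exponent comes from, consider the potential links inside a cluster of $s$ firms. These links add exposure without adding ideas. Summing the first-order conditions shows that, on average, their total probability is at most of order $\sqrt s$. But a connected set of $s$ firms is very unlikely to have total internal link probability much below $s^2/n$. The two bounds meet at $s=n^{2/3}$.

\subsection{Imperfect Transmission}\label{sec:delta}

Now suppose that a link from $j$ to $i$ forms with probability $a_{ij}q_iq_j$ and always conveys $j$'s own idea, but conveys $j$'s other ideas only with probability $\delta\in(0,1)$. Define $\lambda$ and $\pi$ using $P_{ij}=\delta a_{ij}q_iq_j$.

\begin{proposition}\label{prop:delta}
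In reciprocal geographies, equilibria with $a_{ij}q_iq_j\le1/2$ for all $i,j$ have $D\le C(k,\underline p,\delta)\,n^{-k/3}$. Any sequence of such equilibria with weak ties has $\limsup_n\lambda\le1$.
\end{proposition}

\section{Asymmetric Learning Probabilities}

We return to $\delta=1$ and relax reciprocity slightly.

\begin{thrm}\label{thm:escape}
Let $k\ge3$ and $\epsilon,\zeta>0$. For all large $n$ there is an $\epsilon$-reciprocal geography with an equilibrium such that:

(i) if $k\ge4$, then $\liminf_nD>0$;

(ii) if $k=3$, then $D\ge n^{-\zeta}$.

\noindent These equilibria have weak ties and $\limsup_n\lambda<1$, and the expected number of firms on directed cycles is $O(\log n)$.
\end{thrm}

When $k\ge4$, private firms thus produce a constant fraction of the first-best number of technologies. They do so although all strongly connected components are tiny. In these equilibria every firm chooses $q_i=1$. A firm still loses all of its revenue if anyone learns from it, but finds the risk worth taking.

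\begin{proof}[Proof Intuition]
Consider first a one-way chain of large sectors, where each firm has on average $\alpha>1$ incoming links from the previous sector. The number of ideas a firm knows grows by a factor $\alpha$ per sector, so the number of $r$-sets it knows grows by $\alpha^r$. The sets inherited whole through one link make up a share $\alpha^{1-r}$ of the total, and the others have at least two pivotal links. A firm therefore tolerates exposure
\[
2-\alpha^{1-r}\approx1+(k-2)(\alpha-1)
\]
when $\alpha$ is near one. Supplying a next sector of equal size takes exposure $\alpha$. So $k=3$ is borderline, and for $k\ge4$ sectors can grow along the chain.

We use order $\log n$ sectors whose sizes first shrink and then grow geometrically. The first and last sectors each hold a constant share of the firms, and many firms in the last learn a constant share of the ideas in the first. The same accounting applies when links run both ways with a slight forward bias.
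\end{proof}

Table~\ref{tab} combines Theorems~\ref{thm:rate} and~\ref{thm:escape}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $k=2$ & $k=3$ & $k\ge4$\\\hline
Reciprocal & $\Theta(n^{-2/3})$ & $\Theta(n^{-1})$ & $\Theta(n^{-k/3})$\\\hline
$\epsilon$-reciprocal, or unrestricted & $\Theta(n^{-2/3})$ & $n^{-o(1)}$ & $\Theta(1)$\\\hline
\end{tabular}
\caption{The highest equilibrium discovery rate in each class of geographies.}\label{tab}
\end{table}

\section{Conclusion}

When learning is reciprocal, secrecy limits innovation however firms are arranged. When learning has a direction and technologies are complex, the arrangement can determine whether the discovery rate vanishes.

Several questions remain open. We have not determined whether a positive discovery rate is attainable when $k=3$. The lower bound on $\lambda$ and Theorem~\ref{thm:escape} are proved only for $\delta=1$, and we do not claim that pure equilibria exist in every geography. Finally, our high-innovation geographies are designed, and it would be useful to know when similar ones arise from firms' entry and location decisions.

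\appendix

\section{Proof of Theorem~\ref{thm:critical}}

We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on $k$ and $\underline p$ unless stated otherwise. We write $f\asymp g$ if also $g\lesssim f$.

We use two standard facts about independent links (Grimmett, 1999, Chapter 2). Harris's inequality says that an increasing event and a decreasing event are negatively correlated. The BK inequality says that the probability that two increasing events occur on disjoint sets of links is at most the product of their probabilities.

\subsection{Preliminary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
The probability that $t\subset I_i$ is affine in each incoming link probability $sP_{ij}$, and does not depend on $i$'s outgoing links. Multiplying its partial derivative by $sP_{ij}$ gives the probability that this link is present and pivotal. Summing gives the formula for $sF_i'(s)$.

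Since $p_i>0$, equilibrium revenue is positive. The logarithm of $F_i(s)\prod_j(1-sP_{ji})$ has derivative $F_i'(1)/F_i-d_i$ at $s=1$. This must be non-negative, and zero if $q_i<1$.
\end{proof}

When $P$ is symmetric, let $G$ be the undirected random graph in which each pair $e=\{u,v\}$ is independently \emph{open} with probability $P_e=P_{uv}$. A backward search from $i$ needs to examine each pair in at most one direction, so $K_i$ has the same law as the cluster (connected component) of $i$ in $G$. This holds for every $s$. We may therefore compute $F_i(s)$, and apply the formula for $sF_i'(s)$, in $G$. We do so whenever the geography is reciprocal.

Write $\omega_e=P_e/(1-P_e)$, so that $d_i=\sum_{e\ni i}\omega_e\le r$. The \textbf{branches} at $i$ are the components of its cluster once $i$ is deleted. Let $R_i\ge1$ be $S_i$ minus the size of the largest branch, if any. Because $\prod_{e\ni i}(1-P_e)\ge e^{-r}$, we have:
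\begin{quote}
$(*)$ Given $G-i$ and the set of branches at $i$, each branch is joined to $i$ by exactly one edge with probability at least $e^{-r}$.
\end{quote}

\begin{lemma}\label{lem:branch}
At an equilibrium in a reciprocal geography, $(d_i-1)\,\E S_i^r\lesssim\E[R_iS_i^{r-1}]$.
\end{lemma}

\begin{proof}
We may assume $d_i>1$. A set $t$ inside the largest branch has $\tau(t)\le1$, and there are at most $R_iS_i^{r-1}$ other sets. Lemma~\ref{lem:foc} gives $(d_i-1)F_i\le r\,\E[R_iS_i^{r-1}]$. The claim follows because $\E S_i^r\lesssim F_i+1$, $d_i\le r$ and $R_iS_i^{r-1}\ge1$.
\end{proof}

Given a set $\mathcal E$ of pairs and a cluster $K$, define
\[
h(K)=\sum_{e\in\mathcal E:\ e\cap K\neq\emptyset}\bigl(\mathbf 1\{e\text{ open}\}-\omega_e\mathbf 1\{e\text{ closed}\}\bigr).
\]
For fixed $e$, the term in parentheses has mean zero and variance $\omega_e$. A \textbf{bridge} is an open edge whose removal splits its cluster into two sides $K'$ and $K''$. The next lemma is a form of the Aizenman--Kesten--Newman identity.

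\begin{lemma}\label{lem:akn}
For any function $f$ on sets of firms,
\[
\E\sum_{\text{clusters }K}f(K)h(K)=\E\sum_{\text{bridges }e\in\mathcal E}\bigl[f(K'\cup K'')-f(K')-f(K'')\bigr].
\]
\end{lemma}

\begin{proof}
Fix $e\in\mathcal E$ and condition on all other pairs. Note that $(1-P_e)\omega_e=P_e$. If the endpoints of $e$ are already connected, $e$ contributes zero in expectation to both sides. If they lie in different clusters $K'$ and $K''$, it contributes $P_e[f(K'\cup K'')-f(K')-f(K'')]$ to both.
\end{proof}

\subsection{Subcritical Case}

\begin{lemma}\label{lem:bypass}
There is $C_0=C_0(k)$ with the following property. If $P$ is symmetric with row sums at most $r$, $\lambda\le1-\epsilon$ and $\epsilon^3\ge C_0\pi$, then $F_i'(1)\ge(1-C_0\pi/\epsilon^2)F_i$ for every firm $i$.
\end{lemma}

\begin{proof}
Fix a set $t$ of $r$ other firms. Order the trees containing $t\cup\{i\}$ by number of edges, breaking ties arbitrarily. When $t\subset K_i$, let $T$ be the first open tree. It is a union of $r$ paths from $i$ to the members of $t$. Discoveries are independent of links, so it suffices to show $\E[\tau(t)\mid T]\ge1-C_0\pi/\epsilon^2$.

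A \emph{bypass} is an open path between two vertices of $T$ that otherwise avoids $T$, such that the path in $T$ between its endpoints contains $i$. If there is no bypass, every edge of $T$ at $i$ is pivotal.

Consider a bypass of length $\ell$. The members of $t\cup\{i\}$ and the branch points of $T$ cut the corresponding path in $T$ into at most $2r+1$ pieces. Replacing a piece by the bypass gives another open tree containing $t\cup\{i\}$, so each piece has length at most $\ell$. Both endpoints are therefore among the $O(\ell)$ vertices within distance $(2r+1)\ell$ of $i$ in $T$. If $i$ is a leaf of $T$, one endpoint is $i$.

Given that a tree is open, the event that it comes first is decreasing in the other edges. By Harris's inequality, a bypass of length $\ell$ from $u$ to $v$ has conditional probability at most $(P^\ell)_{uv}$. This is at most $\pi$ for $\ell=1$. It is at most $r\pi(1-\epsilon)^{\ell-2}$ for $\ell\ge2$, because each row of $P$ has squared Euclidean norm at most $r\pi$.

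Now sum over $\ell$ and the endpoints. If $i$ is a leaf, a bypass has probability $O(\pi/\epsilon^2)$, as required. Otherwise it has probability $O(\pi/\epsilon^3)$, which is at most $1/2$ for $C_0$ large. In that case $\tau(t)\ge2$ with probability at least $1/2$.
\end{proof}

Suppose an interior sequence with weak ties has $\lambda\le1-\epsilon$ along a subsequence. By Lemmas~\ref{lem:foc} and~\ref{lem:bypass}, $d_i\ge1-o(1)$ for all but $o(n)$ firms. Row $i$ of $P$ sums to at least $(1-\pi)d_i$, and $\lambda$ is at least the average row sum. So $\lambda\ge1-o(1)$, a contradiction.

\subsection{Supercritical Case}

Suppose $\pi\to0$ and $\lambda\ge1+2\epsilon$ along a subsequence, where $0<\epsilon\le1$. We find a region in which exposure exceeds one, and show that this contradicts Lemma~\ref{lem:branch}.

\medskip\noindent\textbf{Step 1: A supercritical region.} Let $y\ge0$ be a unit eigenvector for $\lambda$, and let $W=3r/\epsilon$. For $u>0$, set $x^u_i=y_i/u$ if $e^{-W}\le y_i/u\le1$, and $x_i^u=0$ otherwise. For $y_i,y_j>0$,
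\[
\int_0^\infty x_i^ux_j^u\,u\,du=y_iy_j\bigl(W-|\log(y_i/y_j)|\bigr)_+\ge Wy_iy_j-y_i^2-y_j^2 .
\]
Hence $\int\|x^u\|^2u\,du=W$, while $\int\langle x^u,Px^u\rangle u\,du\ge\lambda W-2r>(1+\epsilon)W$. So some $x=x^u$ satisfies $\langle x,Px\rangle>(1+\epsilon)\|x\|^2$. With $\gamma=\epsilon e^{-W}/2$, the function
\[
\langle x,Px\rangle-\|x\|^2-2\gamma\sum_ix_i
\]
is therefore positive somewhere on $[0,1]^n$. Now let $x$ be a maximizer and $V\neq\emptyset$ its support. The partial derivatives are non-negative on $V$, so
\begin{equation}\label{eq:drift}
(Px)_i\ge x_i+\gamma\qquad\text{for all }i\in V .
\end{equation}
Summing over $V$ gives $\sum_jx_jd_j\ge\sum_jx_j+\gamma|V|$, and thus
\begin{equation}\label{eq:excess}
\sum_{i\in V}(d_i-1)_+\ge\gamma|V| .
\end{equation}

\noindent\textbf{Step 2: Clusters in $V$ can grow.} Let $M_n=\lfloor\gamma/(4\pi)\rfloor\to\infty$ and $\rho=1-e^{-\gamma^2/16}$. Take $i\in V$ and $Z\subset V\setminus\{i\}$ with $|Z|\le M_n$. We claim that the cluster of $i$ in the graph induced on $V\setminus Z$ has at least $M_n$ vertices with probability at least $\rho$.

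Explore it one vertex at a time, stopping once $M_n$ vertices have been found. Processing a vertex $v$ finds new vertices of total $x$-weight $Y$. At most $2M_n$ vertices of $V$ are unavailable, so \eqref{eq:drift} gives $\E Y\ge x_v+\gamma/2$ conditional on the past. As $Y$ is a sum of independent variables in $[0,1]$, for $\theta=\gamma/4$ we have
\[
\E e^{-\theta Y}\le e^{-\theta(1-\theta/2)\E Y}\le e^{-\theta(x_v+\gamma/4)} .
\]
Let $Q$ be the total weight of the vertices found but not yet processed. Then $e^{-\theta Q}$ is a supermartingale, with mean at most $1-\rho$ after the first step. It equals one if the exploration dies out, which proves the claim.

In particular, $\sigma_i:=(\E S_i^r)^{1/r}\ge\rho M_n$ for all $i\in V$.

\medskip\noindent\textbf{Step 3: Two heavy branches are rare.} Fix an integer $M$. Call a set \emph{heavy} if it has at least $M$ members of $V$, and \emph{light} otherwise. Apply Lemma~\ref{lem:akn} with $\mathcal E$ the pairs meeting $V$ and $f(K)=\min(|K\cap V|/M,1)$. The bracket is never positive, and equals $-1$ when both sides are heavy. So the expected number of bridges in $\mathcal E$ with two heavy sides is at most
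\[
\E\sum_Kf(K)|h(K)|=\sum_{i\in V}\E\frac{|h(K_i)|}{\max(M,|K_i\cap V|)} .
\]

Explore $K_i$ by revealing, one at a time, the pairs that touch the vertices found so far. Stop early if more than $m$ members of $V$ are found. The partial sums of $h$ form a martingale, whose final variance is the expected total of $\omega_e$ over revealed pairs in $\mathcal E$. Pairs with a previously found endpoint in $V$ contribute at most $rm$. Each other pair finds a new member of $V$ if it is open, and $\omega_e\le(1+r)P_e$, so these contribute at most $(1+r)m$ in expectation. Hence
\[
\E\bigl[|h(K_i)|\,\mathbf 1\{|K_i\cap V|\le m\}\bigr]\lesssim\sqrt m .
\]
Using this for $m=M,2M,4M,\dots$ and applying $(*)$, we get
\begin{equation}\label{eq:heavy}
\sum_{i\in V}\Prob(i\text{ has two heavy branches})\lesssim|V|/\sqrt M .
\end{equation}

\noindent\textbf{Step 4: Large light branches are rare.} Fix $\eta>0$ and let $\eta'=\eta/(\eta+2/\rho)$. Take $i\in V$ and a light set $B$ with $|B|\ge\eta\sigma_i$. The event that $B$ is a branch at $i$ depends only on pairs meeting $B$. Given this event, $K_i\setminus B$ is the cluster of $i$ in $G-B$. By Step 2, for $n$ large it has at least $M_n$ members of $V$ with probability at least $\rho$. By Markov's inequality, its size exceeds $2\sigma_i/\rho$ with probability at most $\rho/2$. So with conditional probability at least $\rho/2$,
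\begin{equation}\label{eq:special}
|K_i\cap V|\ge M_n\quad\text{and}\quad|B|\ge\eta'|K_i| .
\end{equation}

We now count pairs $(i,B)$ with $i\in V$ and $B$ a light branch at $i$. If distinct pairs $(i,B)$ and $(i',B')$ have $B\cap B'\ne\emptyset$, then $i\neq i'$, and either $i\in B'$ or $i'\in B$. Indeed, if $i'\notin B$, the connected set $B\cup\{i\}$ avoids $i'$ and meets $B'$, so it lies in $B'$. If a vertex belongs to the branches of $m$ pairs, it follows that $\binom m2\le m(M-1)$, so $m\le2M$.

A cluster therefore contains at most $2M/\eta'$ pairs satisfying \eqref{eq:special}, and at most $|V|/M_n$ clusters contain any. Hence
\begin{equation}\label{eq:light}
\sum_{i\in V}\Prob(i\text{ has a light branch of size at least }\eta\sigma_i)\le\frac{4M|V|}{\rho\eta'M_n}=o(|V|).
\end{equation}

\noindent\textbf{Step 5: The contradiction.} Draw $i$ uniformly from $V$. Let $b_i$ be the size of its second largest branch, or zero if it has fewer than two. Since $M$ and $\eta$ are arbitrary, \eqref{eq:heavy} and \eqref{eq:light} show that $b_i/\sigma_i\to0$ in probability. For each fixed $i$, the BK inequality gives
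\[
\Prob(b_i\ge s)\le\Prob(S_i\ge s)^2\le(\sigma_i/s)^{2r}.
\]
Also $R_i\le1+b_i\deg(i)$, and every moment of the degree is bounded. So $R_i/\sigma_i$ tends to zero in probability and is bounded in $L^{3r/2}$. It therefore tends to zero in $L^r$.

By Lemma~\ref{lem:branch} and H\"older's inequality, $(d_i-1)_+\lesssim(\E R_i^r)^{1/r}/\sigma_i$ for each $i$. The average of the right side over $V$ tends to zero, contradicting \eqref{eq:excess}. This proves Theorem~\ref{thm:critical}. \qed

\section{Remaining Proofs}

The following lemma handles investment in all of our constructions.

\begin{lemma}\label{lem:invest}
Partition the firms into classes and fix $\mathbf q$. Suppose that for every $\mathbf p\in[1/2,1)^n$ that is constant on classes, each $q_i$ maximizes revenue, and revenues are constant on classes and exceed $c'(1/2)$. Then $(\mathbf p,\mathbf q)$ is an equilibrium for some such $\mathbf p$.
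\end{lemma}

\begin{proof}
Choose $\bar p<1$ with $c'(\bar p)>n^r$. The optimal investments for each class form a non-empty interval in $[1/2,\bar p]$, and this correspondence has a closed graph. Kakutani's theorem gives a fixed point. Payoffs equal $p_i$ times revenue minus $c(p_i)$, so no joint deviation in $(p_i,q_i)$ is profitable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

For part (i), by \eqref{eq:D} it suffices to show $\sum_i\E S_i^r\lesssim n^{2k/3}$. We may assume $n\ge8$.

\medskip\noindent\textbf{Part (i), $k\ge3$.} Let $X=\sum_i\E S_i^{r-1/2}$. Apply Lemma~\ref{lem:akn} with $\mathcal E$ all pairs and $f(K)=|K|^r$, and call the common value $\mathcal B$. Since $r\ge2$, a bridge with sides of sizes $a$ and $b$ contributes
\begin{equation}\label{eq:bridge}
(a+b)^r-a^r-b^r\ge\min(a,b)\,(a+b)^{r-1}.
\end{equation}

\emph{Step 1: Bounding the gains from bridges.} We have $\mathcal B=\sum_i\E[S_i^{r-1}h(K_i)]$. Exploring $K_i$ one vertex at a time writes $h(K_i)$ as a sum of $S_i$ martingale differences $\Delta_j$. Their conditional moments are bounded, because exposures are at most $r$. The martingale Rosenthal inequality (Burkholder, 1973) states that for $m\ge2$,
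\[
\E\Bigl|\sum_j\Delta_j\Bigr|^m\le C_m\,\E\Bigl(\sum_j\E[\Delta_j^2\mid\mathcal F_{j-1}]\Bigr)^{m/2}+C_m\sum_j\E|\Delta_j|^m .
\]
Thus $\E|h(K_i)|^{2r-1}\lesssim\E S_i^{r-1/2}$, and H\"older's inequality gives $\mathcal B\lesssim X$.

The number $R_i-1$ is the total size of the branches at $i$ other than the largest. If such a branch is joined to $i$ by one edge, it is the strictly smaller side of a bridge. So $(*)$ and \eqref{eq:bridge} give
\begin{equation}\label{eq:R}
\sum_i\E[R_iS_i^{r-1}]\le e^r\mathcal B+X\lesssim X .
\end{equation}

\emph{Step 2: Large clusters have few potential links among them.} Let $\omega(U)$ be the sum of $\omega_e$ over pairs inside $U$. A cluster $K$ has at least $|K|-1$ open edges, so
\[
\sum_{i\in K}d_i=\omega(K)+\sum_{e\cap K\ne\emptyset}\omega_e\ge\omega(K)+|K|-1-h(K).
\]
Multiply by $|K|^r$ and sum over clusters. By Lemma~\ref{lem:branch} and \eqref{eq:R},
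\[
\E\sum_K|K|^r\omega(K)\le\sum_i(d_i-1)\E S_i^r+X+\mathcal B\lesssim X .
\]
For pairs $e=\{u,v\}$ joining different clusters, $(1-P_e)\omega_e=P_e$ gives
\[
\E\sum_{e:\,K_u\ne K_v}\omega_e\min(S_u,S_v)^r=\E\sum_{\text{bridges}}\min(|K'|,|K''|)^r\le\mathcal B .
\]
Let $V_s=\{i:S_i\ge s\}$ and $u_s=|V_s|$. Adding the last two displays yields
\begin{equation}\label{eq:sparse}
\sum_{s\ge1}s^{r-1}\E\,\omega(V_s)\lesssim X .
\end{equation}

\emph{Step 3: A lower bound on potential links.} Let $s\ge\log n$ and $\theta<1/4$. If $u_s=u>0$, then $V_s$ has an open rooted spanning forest with $m\ge u-u/\log n\ge u/2$ non-root vertices. Fix a set $U$ of size $u$ with $\omega(U)\le\theta u^2/n$, and fix the roots. Summing over the parent of each non-root vertex and using the AM--GM inequality, such a forest exists on $U$ with probability at most
\[
\prod_{v\text{ non-root}}\ \sum_{w\in U}P_{vw}\le\Bigl(\frac{2\omega(U)}{m}\Bigr)^m\le\Bigl(\frac{4\theta u}n\Bigr)^m\le(4\theta)^{u/2}\Bigl(\frac{eu}{n}\Bigr)^u .
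\]
There are at most $(2en/u)^u$ choices of $U$ and the roots. For a small absolute constant $\theta$, it follows that $\Prob(u_s=u,\ \omega(V_s)\le\theta u^2/n)\le e^{-u}$. Since $u_s$ is zero or at least $s$,
\[
\E\,\omega(V_s)\ge\frac\theta n\Bigl(\E u_s^2-\sum_{u\ge s}u^2e^{-u}\Bigr).
\]
Together with \eqref{eq:sparse}, this gives
\begin{equation}\label{eq:J}
J:=\sum_{s\ge\log n}s^{r-1}\E u_s^2\lesssim nX\lesssim\sum_{s\ge1}ns^{r-3/2}\,\E u_s .
\end{equation}

\emph{Step 4: Solving the inequality.} Let $s_0=Hn^{2/3}$ for a constant $H\ge1$. For every $s$,
\[
ns^{r-3/2}u_s\le H^{-3/2}s^{r-1}u_s^2+H^{3/2}n^2s^{r-2}\,\mathbf 1\{s\le s_0\}.
\]
For $s\le s_0$ this follows from the AM--GM inequality, and for $s>s_0$ from $u_s\le u_s^2/s$. The terms with $s<\log n$ on the right of \eqref{eq:J} total at most $n^2(\log n)^r$. Fix $H$ large enough to absorb the resulting multiple of $H^{-3/2}J$ into the left side of \eqref{eq:J}. Then $J\lesssim n^2s_0^{r-1}\lesssim s_0^{r+2}$.

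Finally, $u_s\le s_0\mathbf 1\{s\le s_0\}+u_s^2/s_0$, so
\[
\sum_i\E S_i^r\lesssim\sum_ss^{r-1}\E u_s\le n(\log n)^r+s_0^{r+1}+J/s_0\lesssim n^{2k/3}.
\]

\medskip\noindent\textbf{Part (i), $k=2$.} Here the geography is arbitrary, and $d_i\le1$ for all $i$. Let $O$ be the set of firms reachable from a firm $a$, including $a$. For $j\ne a$, let $y_j$ be the sum of $P_{jv}/(1-P_{jv})$ over firms $v$ reachable from $a$ without using $j$. Then $\Prob(j\in O)\le\E[1-e^{-y_j}]$, and $Y=\sum_jy_j$ satisfies $Y\le|O|\le n$. By concavity,
\[
\E|O|-1\le\E\bigl[n(1-e^{-Y/n})\bigr]\le\E Y-\frac{\E Y^2}{3n}.
\]
So $\E[|O|-Y]\le1$ and $\E Y^2\le3n$. As $|O|^2\le Y^2+2n(|O|-Y)$, we get $\E|O|^2\le5n$.

The size of $O$ is also stochastically dominated by the total progeny of a Poisson$(1)$ branching process, which is at least $m$ with probability $O(m^{-1/2})$. Hence
\[
\E|O|\le\E\min(|O|,m)+\E|O|^2/m\lesssim\sqrt m+n/m .
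\]
Taking $m=n^{2/3}$ and summing over $a$ gives $\sum_i\E S_i\lesssim n^{4/3}$.

\medskip\noindent\textbf{Part (ii).} Let $\epsilon=(4C_0/n)^{1/3}$, $a_{ij}=(1-\epsilon)/(n-1)$ and $\mathbf q=\mathbf 1$. For $n$ large and $s\in(0,1]$, Lemma~\ref{lem:bypass} applied at openness $s$ gives
\[
sF_i'(s)\ge(1-\epsilon/2)F_i(s)\ge d_iF_i(s).
\]
So revenue is non-decreasing in $s$, and $q_i=1$ is optimal. Here $G$ is an Erd\H{o}s--R\'enyi graph in its critical window, where the size of the largest cluster divided by $n^{2/3}$ converges in law to a positive random variable (Aldous, 1997). Thus $F_i\gtrsim n^{2k/3-1}\to\infty$ for any common investment level $p\ge1/2$. Lemma~\ref{lem:invest} and \eqref{eq:D} complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:escape}}

We may assume $\zeta\le1/2$. We choose constants in the order $v,\kappa,\ell_0,H,\eta$ and then let $n\to\infty$. Implicit constants may now depend on $k$, $\zeta$, $v$ and $\kappa$, and further dependence is shown by a subscript.

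\medskip\noindent\textbf{The geography.} Take $v>0$ small, and $\kappa>0$ small relative to $v$. Let
\[
\alpha=\tfrac12(1+v)e^{\kappa},\qquad\beta=\tfrac12(1-v)e^{-\kappa},\qquad\psi(\theta)=\alpha e^{-\theta}+\beta e^{\theta}.
\]
Then $\psi(x\kappa)=1-(x-1)v\kappa+O(\kappa^2)$ for fixed $x$. The equation $\psi=1$ has roots $\kappa$ and $\kappa'=\kappa+\log\frac{1+v}{1-v}$. Put $\theta_0=-\kappa/2$ if $k\ge4$, and $\theta_0=\zeta\kappa$ if $k=3$. For $\kappa$ small, $\psi$ is decreasing on $[-\kappa,2r\kappa]$ and
\begin{equation}\label{eq:slack}
\psi(\theta_0)+\psi(r\kappa)<2 .
\end{equation}
For $\theta_0=-\kappa/2$ this uses $r-1>3/2$, that is, $k\ge4$.

Let $L=\lfloor\kappa^{-1}\log(\eta n)\rfloor$, where $\eta<1$. For $H\ge1$ define
\[
g_\ell=\begin{cases}e^{-\kappa\ell/2}+e^{-\kappa(L-\ell)/2}&k\ge4,\\ e^{-\zeta\kappa\ell}&k=3,\end{cases}
\qquad
w_\ell=He^{-2\kappa\ell}+\min\Bigl\{g_\ell,\ \frac{g_L}{H}e^{2\kappa(L-\ell)}\Bigr\}.
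\]
The profile $w$ modifies $g$ so as to lower exposure near the two ends. Divide the firms into sectors $1,\dots,L$ of sizes $N_\ell=nw_\ell/\sum_mw_m+O(1)$. Since $g_\ell/H\le w_\ell\le(H+1)g_\ell$ for $1\le\ell\le L$,
\begin{equation}\label{eq:N}
N_\ell\asymp_Hng_\ell\ge ne^{-\kappa\ell/2}\ge\sqrt n .
\end{equation}
For $i$ in sector $\ell$, set $a_{ij}=\alpha/N_{\ell-1}$ if $j$ is in sector $\ell-1$, and $a_{ij}=\beta/N_{\ell+1}$ if $j$ is in sector $\ell+1$. All other entries are zero. Because $e^{-2\kappa}\le w_{\ell+1}/w_\ell\le e^{\kappa/2}$, the geography is $\epsilon$-reciprocal for $v,\kappa$ small and $n$ large.

Let $\mathbf q=\mathbf 1$, and let $\mathbf p\in[1/2,1)^n$ be constant on sectors. All estimates below are uniform in $\mathbf p$.

\medskip\noindent\textbf{Exposure.} A firm in sector $\ell$ has $d_i\le(\alpha w_{\ell+1}+\beta w_{\ell-1})/w_\ell+o(1)$. For the sequence $e^{-\theta\ell}$ this ratio equals $\psi(\theta)$, and upper bounds on the ratio are preserved by sums and minima. Hence, for every firm,
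\begin{equation}\label{eq:dbulk}
d_i\le\psi(\theta_0)+o(1).
\end{equation}
Call $\ell$ an \emph{end sector} if $\min(\ell,L-\ell)\le\ell_0$. Given $\ell_0$, take $H$ large. For $\ell\le\ell_0$, the first term is then an arbitrarily large share of $w_\ell$. For $\ell\ge L-\ell_0$, the minimum is attained by its second argument. Both are multiples of $e^{-2\kappa\ell}$, so for $n$ large firms in end sectors have
\begin{equation}\label{eq:dend}
d_i\le\bar d:=\tfrac12\bigl(1+\psi(2\kappa)\bigr)<1 .
\end{equation}

\medskip\noindent\textbf{A branching process.} Let $\mathcal T_\ell$ be a random tree with root in sector $\ell$. A node in sector $m$ has independent $\mathrm{Bin}(N_{m-1},\alpha/N_{m-1})$ and $\mathrm{Bin}(N_{m+1},\beta/N_{m+1})$ numbers of children in sectors $m-1$ and $m+1$, when these exist. Each node is \emph{marked} independently with its sector's discovery probability.

Consider a walk that steps down with probability $(1+v)/2$, steps up otherwise, and is killed on leaving $[1,L]$. The expected number of sector-$m$ nodes in $\mathcal T_\ell$ equals $e^{\kappa(\ell-m)}$ times the walk's expected number of visits to $m$ from $\ell$. This expected number of visits is at most $1/v$. For $m=1$ it is at least $v$, by the gambler's ruin formula.

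\begin{lemma}\label{lem:moments}
Let $Z_\ell=\sum_{x\in\mathcal T_\ell}\xi(x)$, where $\xi(x)\ge0$ is a function of the subtree rooted at $x$. If $\|\xi(x)\|_{2r}\le b_me^{\kappa m}$ for $x$ in sector $m$, then $\|Z_\ell\|_{2r}\lesssim e^{\kappa\ell}\sum_mb_m$.
\end{lemma}

\begin{proof}
Normalize $\sum_mb_m=1$. The count of nodes above gives $\E Z_\ell\le e^{\kappa\ell}/v$. Suppose the bound holds for moments of order less than $j$, where $2\le j\le2r$. Truncate the sum at a finite depth, and let $\mu=\max_\ell e^{-\kappa\ell}\|Z_\ell\|_j<\infty$.

Expand the $j$th power of the sum of the contributions of the root's children. Terms involving one child have total expectation at most $\psi(j\kappa)\mu^je^{j\kappa\ell}$. The others factor into lower moments and total at most $Ce^{j\kappa\ell}$. So $\mu\le1+(\psi(j\kappa)\mu^j+C)^{1/j}$. As $\psi(j\kappa)<1$, this bounds $\mu$ independently of the depth.
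\end{proof}

Taking $\xi=1$ shows that $|\mathcal T_\ell|$ has $L^{2r}$ norm $O(e^{\kappa\ell})$. Let $f_j$ be the expected number of $r$-sets of marked non-root nodes of $\mathcal T_\ell$ that meet exactly $j$ of the root's subtrees. Let $\widehat F=\sum_{j=1}^rf_j$.

\begin{lemma}\label{lem:tree}
(a) $f_1\asymp\widehat F\asymp e^{r\kappa\ell}$.

(b) $f_1/\widehat F\to\psi(r\kappa)$ as $\min(\ell,L-\ell,N_1,\dots,N_L)\to\infty$.

(c) If $v$ and $\kappa$ are small enough and $L$ is large, then $\widehat F>2e^2c'(1/2)$ in every sector.
\end{lemma}

\begin{proof}
(a) Let $X_\ell$ count the marked nodes of $\mathcal T_\ell$, with $X_0=X_{L+1}=0$. Then
\[
f_1=\alpha\,\E\binom{X_{\ell-1}}r+\beta\,\E\binom{X_{\ell+1}}r .
\]
Lemma~\ref{lem:moments} gives the upper bounds. Counting nodes in sector $1$ gives $\E X_\ell\ge(v/2)e^{\kappa(\ell-1)}$, so Jensen's inequality gives $\E\binom{X_\ell}r\gtrsim e^{r\kappa\ell}$ for large $\ell$. For bounded $\ell$, this holds because the root has $r$ marked children with probability bounded away from zero.

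(b) Take any sequence along which the minimum diverges. Pass to a subsequence along which $\mu_j(x)=\lim e^{-j\kappa\ell}\,\E X_{\ell+x}^j$ exists for all $x\in\mathbb Z$ and $j\le r$. The estimates in (a) give $\mu_j(x)\asymp e^{j\kappa x}$. Let $\nu_j(x)=\alpha\mu_j(x-1)+\beta\mu_j(x+1)$. Expanding over the root's children gives
\[
\mu_j(x)=\nu_j(x)+\sum_{\mathcal P}\prod_{B\in\mathcal P}\nu_{|B|}(x),
\]
where $\mathcal P$ runs over partitions of $\{1,\dots,j\}$ with at least two blocks.

We claim that each $\mu_j$ is a multiple of $e^{j\kappa x}$. The solutions of the homogeneous equation $\mu_j=\nu_j$ are spanned by $e^{\kappa x}$ and $e^{\kappa'x}$. For $j=1$, the growth bound excludes $e^{\kappa'x}$. For $j\ge2$, the sum over $\mathcal P$ is a multiple of $e^{j\kappa x}$ by induction, so some multiple of $e^{j\kappa x}$ solves the equation. Its difference from $\mu_j$ is a homogeneous solution that is $O(e^{j\kappa x})$ on all of $\mathbb Z$. This difference vanishes because $\kappa<j\kappa<\kappa'$. Thus $f_1/\widehat F\to\nu_r(0)/\mu_r(0)=\psi(r\kappa)$.

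(c) Fix a depth $m$. As $v,\kappa\to0$ we have $\alpha,\beta\to1/2$. For $L>2m$, the expected number of nodes at depth $m$ is then in the limit at least the probability that simple random walk from $1$ stays positive for $m$ steps. These probabilities have infinite sum. So $\min_\ell\E X_\ell$ can be made arbitrarily large, and Jensen's inequality gives the claim.
\end{proof}

\noindent\textbf{Comparison with the network.}

\begin{lemma}\label{lem:couple}
For a firm $i$ in sector $\ell$ and $s\in(0,1]$,
\[
F_i(s)\le\sum_jf_js^j\qquad\text{and}\qquad F_i'(s)\ge\sum_jjf_js^{j-1}-C_H\sqrt\eta\,e^{r\kappa\ell}.
\]
\end{lemma}

\begin{proof}
Label the root of $\mathcal T_\ell$ by $i$. Independently for each node, label its children in each sector by distinct firms drawn uniformly from that sector. Visit the nodes in breadth-first order, and discard a node with its descendants if an earlier retained node has the same label. Let the children of each retained node define that firm's incoming links, and let its mark define discovery. This generates $K_i$ with the correct law. Openness $s$ corresponds to keeping each link into the root with probability $s$. Applying the construction to the thinned tree gives the first inequality.

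In the unthinned tree, call a node \emph{good} if no node on the path from the root to it, endpoints included, shares its label with another node. Good nodes are retained. Every link into a member of $K_i$ appears in the tree, so the only path from a good node's firm to $i$ is its path in the tree. Consider an $r$-set of good marked non-root nodes meeting $j$ subtrees. With probability $s^j$ all $j$ links are kept, and then all are pivotal. If $\Lambda$ nodes are not good, Lemma~\ref{lem:foc} therefore gives
\[
sF_i'(s)\ge\sum_jjf_js^j-rs\,\E\bigl[\Lambda|\mathcal T_\ell|^{r-1}\bigr].
\]

Let $Y_m$ be the number of nodes in sector $m$, and $W_m$ the sum of the sizes of their subtrees. Lemma~\ref{lem:moments} gives $\|Y_m\|_2\lesssim e^{\kappa(\ell-m)}$ and $\|W_m\|_2\lesssim e^{\kappa\ell}$. Given the unlabeled tree, two nodes in sector $m$ share a label with probability at most $1/N_m$. By \eqref{eq:N} and $e^{\kappa L}\le\eta n$,
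\[
\E\Lambda\le\sum_m\frac{\E[Y_mW_m]}{N_m}\lesssim_H\frac{e^{2\kappa\ell}}n\sum_me^{-\kappa m/2}\lesssim\eta e^{\kappa\ell}.
\]
Since $\Lambda\le|\mathcal T_\ell|$, we conclude that
\[
\E\bigl[\Lambda|\mathcal T_\ell|^{r-1}\bigr]\le(\E\Lambda)^{1/2}\bigl(\E|\mathcal T_\ell|^{2r-1}\bigr)^{1/2}\lesssim_H\sqrt\eta\,e^{r\kappa\ell}.\qedhere
\]
\end{proof}

\noindent\textbf{Best responses.} Revenue is increasing on $[0,1]$ if $F_i'(s)>d_iF_i(s)$ for all $s\in(0,1]$, where $d_i$ is the exposure at $s=1$. By Lemma~\ref{lem:couple},
\begin{equation}\label{eq:br}
F_i'(s)-d_iF_i(s)\ge\sum_jf_js^{j-1}(j-d_is)-C_H\sqrt\eta\,e^{r\kappa\ell}.
\end{equation}
By \eqref{eq:slack}, we can fix $d^*>\psi(\theta_0)$ and $0<y<1/\psi(r\kappa)-1$ with $(2-d^*)(1+y)>1$. By Lemma~\ref{lem:tree}(b), choose $\ell_0$ so that $\widehat F-f_1\ge yf_1$ outside the end sectors whenever all sectors are large. Then choose $H$ so that \eqref{eq:dend} holds.

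In an end sector, the sum in \eqref{eq:br} is at least $(1-\bar d)f_1$. Elsewhere, by \eqref{eq:dbulk}, it is at least
\[
f_1\bigl[1-d^*s+(2-d^*s)\,y\,s^{r-1}\bigr].
\]
The bracket has derivative at most $-d^*+2(r-1)y$, which is negative for small $\kappa$ because $d^*>1$ and $y=O(\kappa)$. So the bracket is at least its value $(2-d^*)(1+y)-1>0$ at $s=1$.

By Lemma~\ref{lem:tree}(a), we can now fix $\eta$ so small that \eqref{eq:br} is positive for every sector and every $s$. Thus $q_i=1$ is the unique maximizer of revenue. Integrating the second bound in Lemma~\ref{lem:couple} gives $F_i\ge\widehat F/2$ for $\eta$ small. Since $d_i<2$, revenue is at least $e^{-2}\widehat F/2>c'(1/2)$. Lemma~\ref{lem:invest} gives an equilibrium.

\medskip\noindent\textbf{Outcomes.} Counting only sector $L$ in \eqref{eq:D},
\[
D\gtrsim N_Le^{r\kappa L}/n^k\gtrsim_H\eta^rg_L .
\]
If $k\ge4$, then $g_L\ge1$. If $k=3$, then $g_L\ge n^{-\zeta}$, and running the construction with $\zeta/2$ removes the constant.

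Ties are weak by \eqref{eq:N}. The non-zero eigenvalues of $P$ are those of the $L\times L$ tridiagonal matrix with zero diagonal and off-diagonal entries $\alpha$ and $\beta$. They have modulus at most $2\sqrt{\alpha\beta}=\sqrt{1-v^2}<1$. The expected number of firms on directed cycles is thus at most $\sum_{m\ge2}\operatorname{tr}P^m\lesssim L$. \qed

\subsection{Proofs of Propositions~\ref{prop:exist} and~\ref{prop:delta}}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
At a symmetric equilibrium, $q^2\sum_ja_{ij}\le r$. So $q\to0$, and Theorem~\ref{thm:critical} applies.

For existence, note that a common investment level $p\ge1/2$ only scales revenue. Vary the common openness $q$. At $\lambda=1/2$, Lemma~\ref{lem:bypass} gives $F_i'(1)>d_iF_i$ for $n$ large. At $\lambda=r$ the reverse inequality holds, so some $q$ in between gives equality. The proof of Theorem~\ref{thm:critical} used only this first-order condition, so $\lambda\to1$. Then $S_i$ converges in law to the total progeny of a Poisson$(1)$ branching process, and $F_i\to\infty$. By Lemma~\ref{lem:invest}, it remains to show that $s=1$ maximizes revenue.

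Let $N(s)$ be the expected number of sets $t\subset I_i$ meeting at least two branches. It is zero if $r=1$. Otherwise \eqref{eq:R} and transitivity give $N(1)\lesssim\E S_i^{r-1/2}=o(F_i)$.

Let $s\le2r$. Each component of $G-i$ is joined to $i$ with at most $e^rs$ times its probability at $s=1$, so $N(s)\lesssim s^2N(1)$. The mixed second difference of $\mathbf 1\{t\subset I_i\}$ in two links is positive only if both are pivotal when present. Therefore
\[
s^2F_i''(s)\le\E\sum_t\tau(t)(\tau(t)-1)\le r^2N(s),
\]
and $F_i''(s)\le o(F_i)$ uniformly. Counting the gain from a link only when $i$ has no other link gives
\[
F_i'(s)\ge F_i'(0)\prod_j(1-sP_{ij})\gtrsim F_i-N(1)\gtrsim F_i .
\]

At a stationary point $s\le2r$ of log revenue, $F_i'(s)/F_i(s)=\sum_jP_{ij}/(1-sP_{ij})\in[1/2,2]$. So $F_i(s)\gtrsim F_i$ there, and the second derivative of log revenue is at most $F_i''(s)/F_i(s)-1/4<0$. For $s>2r$ revenue is decreasing, since $F_i'(s)/F_i(s)\le r/s<1/2$. Every stationary point is thus a strict local maximum. So $s=1$ is the only one, and is the global maximum.
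\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
Call a link \emph{full} if it conveys all ideas, and define $K_i$, $S_i$ and $d_i$ using full links. Let $I_i$ be the set of other firms' ideas that $i$ learns. Constants may now depend on $\delta$. The proofs of our upper bounds used only $d_i\le r$, Lemma~\ref{lem:branch}, and $F_i\lesssim\E S_i^r$. We verify these three facts.

Revenue is zero if a full link leaves $i$. If none does, $i$'s incoming links affect no other firm. So revenue equals
\[
\prod_j(1-sP_{ji})\cdot\E\sum_{t\subset I_i}z_t(s),
\]
where $z_t(s)$ is the probability that no rival knows $t\cup\{i\}$, given the links among other firms and that no full link leaves $i$. This probability is non-increasing in $s$. The first-order condition therefore gives
\[
d_i\,\E\sum_tz_t(1)\le\E\sum_t\tau(t)z_t(1),
\]
and $d_i\le r$. It follows that $1\ge z_t(1)\ge\prod_j(1-a_{ij}q_iq_j)\ge e^{-2r/\delta}$. Hence $(d_i-1)F_i\lesssim\E|\{t:\tau(t)\ge2\}|$.

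Take the full links into $i$ in a fixed order. For each, collect the firms not yet collected that reach $i$ through it along full links. The non-empty pieces have the same joint law as the branches at $i$ in $G$. Each member of $K_i$ contributes its own idea and the ideas it receives through links that are not full. Given the full links, the number contributed has bounded moments, since $\sum_ja_{vj}q_vq_j\le r/\delta$ for every firm $v$. So $F_i\lesssim\E S_i^r$.

A set $t$ contributed entirely by the largest piece has $\tau(t)\le1$. By H\"older's inequality, the expected number of other sets is $O(\E[R_iS_i^{r-1}])$. Since $\E S_i^r\lesssim F_i+1$ as before, the conclusion of Lemma~\ref{lem:branch} holds.
\end{proof}

\end{document}
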